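\documentclass[aps,prl,twocolumn,floatfix,nofootinbib,10pt]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\PQ}{P^{Q}_{\mathrm{POREC}}}
\newcommand{\PNC}{P^{\mathrm{NC}}_{\mathrm{POREC}}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{The exact quantum limit of parity-oblivious exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The parity-oblivious random exclusion code (POREC) witnesses preparation contextuality, but for nonbinary symbols its quantum value has been known analytically only for qubits. We determine the two-digit value in unrestricted dimension for every symbol size $m$. The minimum error probability is $\sqrt2/[m(m+2\sqrt2)]$, against $1/(2m)$ for noncontextual models, so the quantum advantage in error is unbounded. For three symbols the optimal success probability is $7/3-\sqrt2$. In dimension $d$, and for arbitrary measurements, the error is at least $\sqrt2/[m(d+2\sqrt2)]$, with equality for every even $d\le m$. This gives a family of tight dimension witnesses and exact noise thresholds that approach $1/2$. For any number of digits we obtain the optimal bias to within a factor $\sqrt2$. The inequality behind the two-digit results also identifies the most incompatible pair of measurements under uniform noise for any numbers of outcomes, and proves a conjecture of Bluhm \emph{et al.} as a special case.
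\end{abstract}
\maketitle

{\it Introduction.---}
Parity-oblivious communication turns preparation contextuality~\cite{Spekkens2005} into a measurable advantage in a prepare-and-measure experiment~\cite{Spekkens2009}. For binary symbols, the largest advantage allowed by quantum theory is known exactly~\cite{Chailloux2016}. For larger alphabets there are two different tasks: the receiver may have to \emph{retrieve} a symbol~\cite{Ambainis2019,Hameedi2017}, or to \emph{exclude} one of its possible values~\cite{Bandyopadhyay2014,Bae2025}.

Roy, Jankawat, Adhikary and Majumdar~\cite{POREC} introduced the parity-oblivious random exclusion code (POREC) and derived its noncontextual bound for prime symbol size $m$. For two digits they obtained the qubit optimum at $m=3$, and the qubit optimum over two-outcome projective measurements at larger $m$. Their results beyond qubits are numerical: see-saw lower bounds in small dimensions, and a Navascu\'es--Pironio--Ac\'in (NPA) upper bound~\cite{NPA} for $m=3$. Later work on parity-oblivious exclusion concerns a different task, based on matchings~\cite{Roy2026}.

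A related line of work asks how much noise makes every pair of measurements jointly measurable~\cite{Busch2013,DFK2019,BN2020}. Incompatibility and preparation contextuality are closely linked~\cite{Tavakoli2020}, and the universal joint measurements of Refs.~\cite{DFK2019,Designolle2025} imply upper bounds on POREC, as we explain below. For the relevant noise models, however, these constructions were known to be optimal only for qubits or binary outcomes. Even for one binary and one $m$-outcome measurement, the exact threshold has remained a conjecture~\cite{Bluhm2025}. We therefore ask: \emph{how well can a parity-oblivious quantum message exclude a symbol, and what dimension does it need?}

In this Letter we find the exact quantum value of two-digit POREC for every $m$, both in unrestricted dimension and in every even dimension $d\le m$. Qubits reduce the noncontextual error by a constant factor, whereas the optimal code reduces it from order $1/m$ to order $1/m^2$. All the two-digit upper bounds follow from one operator inequality, which also settles the incompatibility problem above. We further determine how the advantage scales with the number of digits. Complete proofs are in the Supplemental Material (SM), and none relies on numerical computation.

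{\it Parity-oblivious random exclusion code.---}
In the $(n,m)$ task of Ref.~\cite{POREC}, Alice holds a uniformly distributed $x\in\mathbb Z_m^n$ and sends a state $\rho_x$ on $\mathbb C^d$. Given a uniform index $y\in\{1,\dots,n\}$, Bob performs a POVM $\{M_{k|y}\}_{k\in\mathbb Z_m}$ and wins if $k\ne x_y$. The error on digit $y$ and the success probability are
\begin{equation}
\epsilon_y=\frac1{m^n}\sum_x\Tr(\rho_xM_{x_y|y}),\quad
P_{\mathrm{POREC}}=1-\frac1n\sum_y\epsilon_y .
\end{equation}
For prime $m$, the encoding is parity-oblivious if, for each mask $r\in\mathbb Z_m^n$ with at least two nonzero entries, the average of $\rho_x$ over the class $r\cdot x=k$ does not depend on $k$. The Fourier argument of Ref.~\cite{POREC} applies in any dimension (SM Sec.~I).

\begin{lemma}[Additive structure]\label{lem:add}
For prime $m$, an encoding is parity-oblivious if and only if there are Hermitian operators $A^{(y)}_k$ with
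\begin{equation}\label{eq:add}
\rho_x=\sum_{y=1}^nA^{(y)}_{x_y}\quad\text{for all }x.
\end{equation}
\end{lemma}

For composite $m$ we take Eq.~\eqref{eq:add} as the definition, so our results cover every $m\ge2$. We write $\PQ(d)$ for the optimum in dimension $d$ and $\PQ$ for its supremum over $d$. The benchmark is the noncontextual bound~\cite{POREC}
\begin{equation}\label{eq:nc}
\PNC=\frac{m-1}{m}+\frac1{mn}.
\end{equation}

{\it Quantum bound.---}
For two digits, Eq.~\eqref{eq:nc} says that $1-m(\epsilon_1+\epsilon_2)\le0$. Our main result is the quantum counterpart of this inequality.

\begin{theorem}[Quantum bound in every dimension]\label{th:bound}
Let $n=2$, $m\ge2$ and $\ell=\min\{d,m\}$. Every parity-oblivious strategy in dimension $d$, with arbitrary POVMs, satisfies
\begin{equation}\label{eq:tradeoff}
1-m(\epsilon_1+\epsilon_2)\le m\ell\sqrt{\epsilon_1\epsilon_2/2}.
\end{equation}
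Consequently,
\begin{equation}\label{eq:bound}
\PQ(d)\le1-\frac{\sqrt2}{m(\ell+2\sqrt2)}.
\end{equation}
\end{theorem}

\textit{Proof sketch.}---Write $x=(a,b)$. The proof has three parts (SM Secs.~II and III).

\emph{(i) Normal form.} The optimality conditions for Bob's measurements give $\rho_{ab}=X_a+Y_b-\Theta$, with $X_aM_{a|1}=Y_bM_{b|2}=0$ and $\Tr\Theta=1-m(\epsilon_1+\epsilon_2)$. If this trace is positive, we rescale it to one. The claim then reads $\alpha\beta\ge2$, where $\alpha$ and $\beta$ are the rescaled errors on the second and first digit.

\emph{(ii) Small errors limit retrieval.} Let $g$ and $h$ be the best scores for \emph{identifying} $a$ from $\{X_a\}$ and $b$ from $\{Y_b\}$. A Cauchy--Schwarz argument comparing the exclusion and identification measurements gives $g^2\le\alpha(g+2h-2)$ and $h^2\le\beta(h+2g-2)$.

\emph{(iii) Small errors force retrieval.} From Bob's two exclusion measurements we construct an identification measurement. If $\alpha\beta<2$ and $\beta\le\alpha$, its score exceeds $2+\alpha$, which is inconsistent with (ii).

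{\it Optimal quantum strategy.---}
The bound is attained by a single qubit accompanied by a classical flag, which is counted in the dimension.

\begin{theorem}[Exact quantum optimum]\label{th:exact}
Let $n=2$ and $m\ge2$. Equality holds in Eq.~\eqref{eq:bound} for every even $d\le m$, for every $d\ge m$ if $m$ is even, and for every $d\ge m+3$ if $m$ is odd. In these cases Eq.~\eqref{eq:tradeoff} is saturated at every ratio $\epsilon_1/\epsilon_2\in(0,\infty)$. In particular,
\begin{equation}\label{eq:exact}
\PQ=1-\frac{\sqrt2}{m(m+2\sqrt2)}.
\end{equation}
\end{theorem}

\textit{Proof sketch.}---For even $m=d$, split the alphabet into pairs $e=(j,j')$ and put $f_e(a)=\delta_{a,j}-\delta_{a,j'}$. With $p=1/\sqrt2$, Alice prepares
\begin{align}
\rho_{ab}=\frac1{m+2\sqrt2}\bigoplus_e\Big\{&\big[1+pf_e(a)^2+pf_e(b)^2\big]I\nonumber\\
-(1+p)&\big[f_e(a)\sigma_z+f_e(b)\sigma_x\big]\Big\}.\label{eq:states}
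\end{align}
These operators are positive, normalized and additive. Bob reads the flag $e$ and measures $\sigma_z$ for the first digit or $\sigma_x$ for the second. He outputs $j$ on outcome $+1$ and $j'$ on outcome $-1$. SM Sec.~IV evaluates the error and treats the other cases.

Direct sums of complementary qubit measurements were singled out in Ref.~\cite{DFK2019} as candidates for the most incompatible pair. Theorem~\ref{th:bound} supplies the matching converse.

\begin{table}[t]
\caption{\footnotesize Success probabilities for $(2,m)$ POREC. The see-saw column quotes the best values reported in Ref.~\cite{POREC}. The last column is the analytic upper bound that Ref.~\cite{Designolle2025} implies through Eq.~\eqref{eq:link}.}
\label{tab:values}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$m$ & $\PNC$ & See-saw & \textbf{Exact, Eq.~\eqref{eq:exact}} & From \cite{Designolle2025}\\
\hline
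3 & 0.833333 & 0.919119 & \textbf{0.919120} & 0.926925\\
5 & 0.900000 & 0.958579 & \textbf{0.963870} & 0.970156\\
7 & 0.928571 & 0.970413 & \textbf{0.979444} & 0.983714
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:values} compares Eq.~\eqref{eq:exact} with earlier values. For $m=3$ the optimum is $7/3-\sqrt2=0.91911977\ldots$, and it is reached at $d=6$. The $d=6$ see-saw value and both NPA values of Ref.~\cite{POREC} lie less than $6\times10^{-7}$ below this number. Since our strategy is explicit, we attribute the differences to solver precision.

\textit{Physical origin of the advantage:} In Eq.~\eqref{eq:states}, suppose that only one digit belongs to the flagged pair. The qubit is then an eigenstate of the observable for that digit, and both members of the pair are safe answers for the other digit. Bob can therefore err only when \emph{both} digits belong to the flagged pair, an event of probability $O(1/m^2)$. In that event the Bloch components for the two digits add in quadrature, which keeps the state positive. Commuting observables would produce a negative eigenvalue. The resulting ratio of errors is
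\begin{equation}
\frac{1-\PNC}{1-\PQ}=1+\frac{m}{2\sqrt2},
\end{equation}
whereas for qubits it equals $1+1/\sqrt2$ for every $m$.

{\it Finite-dimensional hierarchy.---}
At $d=2$, Theorems~\ref{th:bound} and~\ref{th:exact} give $\PQ(2)=\frac{m-1}m+\frac1{m\sqrt2}$ for all $m$. General qubit POVMs thus do not improve on projective ones, which answers a question left open in Ref.~\cite{POREC} for $m\ge5$. (This case can also be deduced from the qubit bound of Ref.~\cite{DFK2019} and Eq.~\eqref{eq:link}.) At $d=4$ and $m\ge4$ we obtain $\PQ(4)=1-(\sqrt2-1)/(2m)$, so the see-saw values $0.958579$ and $0.970413$ are optimal in that dimension. More generally, $\PQ(d-1)<\PQ(d)$ for every even $d\le m$. The hierarchy is finite: nothing is gained beyond $d=m$ for even $m$, or beyond $d=m+3$ for odd $m$.

{\it Noise robustness.---}
Under the noise $\rho_x\mapsto(1-\omega)\rho_x+\omega I/d$, the bias $P_{\mathrm{POREC}}-(m-1)/m$ is multiplied by $1-\omega$. In the cases of Theorem~\ref{th:exact}, the optimal strategy therefore violates Eq.~\eqref{eq:nc} exactly when $\omega$ is below
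\begin{equation}
\omega_c=\frac{\ell}{2(\ell+\sqrt2)},
\end{equation}
and no strategy of that dimension tolerates more. In unrestricted dimension this gives $0.340$, $0.390$ and $0.416$ for $m=3,5,7$, and it tends to $1/2$ for large $m$. The qubit threshold is $0.293$.

{\it Witnessing the Hilbert-space dimension.---}
Inverting Eq.~\eqref{eq:bound}, a parity-oblivious experiment with observed success probability $P_{\mathrm{obs}}$ certifies
\begin{equation}
d\ge\frac{\sqrt2}{m(1-P_{\mathrm{obs}})}-2\sqrt2 .
\end{equation}
The witness of Ref.~\cite{POREC} certifies $d\ge3$. The present one can certify any dimension up to $m$ with the same two measurement settings, and it is tight at every even $d\le m$.

{\it Arbitrary number of digits.---}
Suppose that the noisy POVMs $\eta M_{k|y}+(1-\eta)\pi_{k|y}I$ are jointly measurable, for some $\eta>0$ and probability distributions $\pi_{\cdot|y}$. Then (SM Sec.~V)
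\begin{equation}\label{eq:link}
P_{\mathrm{POREC}}\le\frac{m-1}m+\frac1{mn\eta}.
\end{equation}
Designolle's universal joint measurement~\cite{Designolle2025} therefore bounds POREC for every $n$. We give a flagged code that nearly meets this bound. For $\theta>0$, let $z_\theta$ be the unique solution in $(1,n)$ of $z(z-1)=\theta(n-z)$.

\begin{theorem}[Scaling law]\label{th:n}
For all $n,m\ge2$,
\begin{equation}\label{eq:n}
\frac1{m\,z_{2/m}}\le\PQ-\frac{m-1}m\le\frac1{m\,z_{1/(m-1)}},
\end{equation}
and the two bounds differ by a factor of at most $\sqrt2$.
\end{theorem}

Since $z_{2/m}<n$, every $(n,m)$ task has a quantum advantage. The quantum bias exceeds the noncontextual bias $1/(mn)$ by a factor of order $\min\{n,\sqrt{mn}\}$. At $m=2$ the bounds coincide and reproduce the optimum of Ref.~\cite{Chailloux2016}.

{\it Most incompatible measurements.---}
Additive families of positive operators are exactly the linear witnesses of incompatibility~\cite{Jencova2018}. The inequality behind Theorem~\ref{th:bound} therefore has the following dual form (SM Sec.~VI).

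\begin{corollary}\label{cor:jm}
(a) Let $m_1,m_2\ge2$ and $\eta_1,\eta_2\in[0,1]$. The POVMs $\eta_1M_a+(1-\eta_1)I/m_1$ and $\eta_2N_b+(1-\eta_2)I/m_2$ are jointly measurable for all $m_1$-outcome $M$ and $m_2$-outcome $N$, in all finite dimensions, if and only if
\begin{equation}\label{eq:region}
\eta_1+\eta_2-1\le\sqrt{\frac{8(1-\eta_1)(1-\eta_2)}{m_1m_2}} .
\end{equation}
(b) Let $d\ge2$ and $\eta_d=\frac12\big(1+\frac{\sqrt2}{d+\sqrt2}\big)$. For any two finite-outcome POVMs on $\mathbb C^d$, there are distributions $\pi,\pi'$ such that $\eta_dM_a+(1-\eta_d)\pi_aI$ and $\eta_dN_b+(1-\eta_d)\pi'_bI$ are jointly measurable. For even $d$, no larger constant has this property.
\end{corollary}

For $\eta_1=\eta_2$, part (a) gives the exact threshold
\begin{equation}
\frac12\Big(1+\frac1{\sqrt{m_1m_2/2}+1}\Big).
\end{equation}
The lower bound of Ref.~\cite{DFK2019} has $m_1m_2$ in place of $m_1m_2/2$, and its refinement for $m_1=m_2$~\cite{Designolle2025} is tight only for two outcomes. The case $m_1=2$ is the conjecture of Bluhm, Evert, Klep, Magron and Nechita~\cite{Bluhm2025}, who proved it for real qubit measurements. (Their other conjecture, on four qubit measurements, was proved in Ref.~\cite{Nechita2026}.) Part (b) determines the least joint measurability degree~\cite{Busch2013}, also called the probabilistic robustness~\cite{DFK2019}, in every even dimension.

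{\it Discussion.---}
We have determined the quantum value of two-digit POREC for every alphabet, together with the trade-off between the errors on the two digits. The optimal message needs only one coherent qubit. Its remaining dimensions carry a classical flag, which confines errors to rare coincidences between the digits. Although the task is one of exclusion, the converse passes through retrieval: a code that excluded better would identify a digit better than positivity allows.

Several questions remain. We do not obtain the exact value for odd $d$ with $3\le d\le m$, nor for $d=m+1,m+2$ when $m$ is odd; there Eq.~\eqref{eq:bound} is only an upper bound. For $n,m\ge3$, the constant in Theorem~\ref{th:n} is undetermined. It would also be of interest to know whether Corollary~\ref{cor:jm}(b) holds with depolarizing noise, as conjectured for rank-one projective measurements in Ref.~\cite{DFK2019}.

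\clearpage
\onecolumngrid
\renewcommand{\theequation}{S\arabic{equation}}
\setcounter{equation}{0}
\begin{center}{\Large\bf Supplemental Material}\end{center}

All Hilbert spaces are finite-dimensional and all index sets are finite. We write $\{K,L\}=KL+LK$.

\section{Sec I: Proof of (Lemma 1) additive structure}

Let $m$ be prime, $\zeta=e^{2\pi i/m}$ and $\hat\rho(r)=m^{-n}\sum_x\zeta^{-r\cdot x}\rho_x$. For $r\ne0$, each class $r\cdot x=k$ has $m^{n-1}$ elements. Denote its average state by $\rho^{(r)}_k$. Then
\[
\hat\rho(jr)=\frac1m\sum_k\zeta^{-jk}\rho_k^{(r)}\qquad(j\in\mathbb Z_m),
\]
so $\rho^{(r)}_k$ is independent of $k$ if and only if $\hat\rho(jr)=0$ for all $j\ne0$. For such $j$, the masks $jr$ and $r$ have their nonzero entries in the same positions. Parity-obliviousness is therefore equivalent to $\hat\rho(r)=0$ whenever $r$ has at least two nonzero entries. By Fourier inversion, this holds if and only if $\rho_x$ is a sum of functions of single digits. Taking Hermitian parts gives Eq.~\eqref{eq:add}. \qed

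\section{Sec II: The operator inequality}

We state the inequality with weights. Unit weights will give the bound in terms of $m$, and weights summing to $d$ will give the bound in terms of $d$.

\begin{proposition}\label{prop:main}
Let $E_a$ and $F_b$ be projections, and $s_a,t_b>0$ weights, such that $\sum_as_aE_a=\sum_bt_bF_b=I$. Let $X_a$, $Y_b$ and $\Theta$ be Hermitian operators with
\[
X_aE_a=0,\qquad Y_bF_b=0,\qquad \rho_{ab}:=X_a+Y_b-\Theta\ge0\qquad\text{for all }a,b.
\]
Define $\alpha=\sum_as_a\Tr(X_a-\Theta)$ and $\beta=\sum_bt_b\Tr(Y_b-\Theta)$. Then $\alpha,\beta\ge0$ and
\[
\Tr\Theta\le\sqrt{\alpha\beta/2}.
\]
\end{proposition}

The projections within a family need not be mutually orthogonal, and the $\rho_{ab}$ need not be normalized.

\begin{proof}
\emph{Notation.} Put $C_a=X_a-\Theta$ and $D_b=Y_b-\Theta$, so that $\rho_{ab}=X_a+D_b=C_a+Y_b$. For a family of operators $K_{ab}$, define
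\[
\av{K_{ab}}=\sum_{a,b}s_at_b\Tr(\rho_{ab}K_{ab}).
\]
This functional is nonnegative on families of positive operators, so the form $\av{K_{ab}^\dagger K'_{ab}}$ obeys the Cauchy--Schwarz inequality. Since $X_aE_a=E_aX_a=0$ and $Y_bF_b=F_bY_b=0$,
\begin{align}
\av{K_{ab}}&=\sum_bt_b\Tr\Big(D_b\sum_as_aK_{ab}\Big)&&\text{if }K_{ab}=E_aK_{ab}\text{ or }K_{ab}=K_{ab}E_a,\label{eq:ruleE}\\
\av{K_{ab}}&=\sum_as_a\Tr\Big(C_a\sum_bt_bK_{ab}\Big)&&\text{if }K_{ab}=F_bK_{ab}\text{ or }K_{ab}=K_{ab}F_b.\label{eq:ruleF}
\end{align}
In particular, $\beta=\av{E_a}\ge0$ and $\alpha=\av{F_b}\ge0$. If $\Tr\Theta\le0$ we are done. Otherwise we rescale so that $\Tr\Theta=1$, and we must show that $\alpha\beta\ge2$. With this normalization,
\begin{equation}\label{eq:minusone}
\sum_as_a\Tr(C_aE_a)=\sum_bt_b\Tr(D_bF_b)=-1 .
\end{equation}
The total weights $S=\sum_as_a$ and $T=\sum_bt_b$ are at least $1$, because $E_a,F_b\le I$.

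Call a family $\{L_a\}$ \emph{admissible} if $0\le L_a\le I$ and $\sum_as_aL_a=I$. Define admissible families $\{L'_b\}$ in the same way, with the weights $t_b$. Both sets are nonempty and compact, so we may set
\[
g=\max_{L}\sum_as_a\Tr(X_aL_a),\qquad h=\max_{L'}\sum_bt_b\Tr(Y_bL'_b).
\]

\medskip
\emph{Step 1: small errors limit retrieval.} We show that
\begin{equation}\label{eq:step1}
g^2\le\alpha\,(g+2h-2),\qquad h^2\le\beta\,(h+2g-2).
\end{equation}
By symmetry it suffices to prove the first inequality. Let $\{L_a\}$ attain $g$, and put
\[
K_a=E_a-L_a+\tfrac12(E_aL_a-L_aE_a).
\]
We first check that $K_a^\dagger K_a\le E_a+L_a$. Dropping the index, $K=(K'+K'')/2$ with $K'=E-(I-E)L$ and $K''=(I-L)E-L$. Direct expansion gives
\begin{align*}
E+L-K'^\dagger K'&=(L-L^2)+LEL\ge0,\\
E+L-K''^\dagger K''&=(I+E)(L-L^2)(I+E)+ELE\ge0 .
\end{align*}
Since $K^\dagger K\le(K'^\dagger K'+K''^\dagger K'')/2$, the operator $J_a=E_a+L_a-K_a^\dagger K_a$ is positive.

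Now define $H_{ab}=K_a^\dagger F_bK_a+J_a/T$. Using $F_b\le I$ and $T\ge1$,
\[
0\le H_{ab}\le E_a+L_a,\qquad\sum_bt_bH_{ab}=E_a+L_a .
\]
Hence $L'_b=\frac12\sum_as_aH_{ab}$ is admissible. Writing $\rho_{ab}=X_a+D_b$, we obtain
\[
\av{K_a^\dagger F_bK_a}\le\av{H_{ab}}
=\sum_as_a\Tr\big[X_a(E_a+L_a)\big]+2\sum_bt_b\Tr(D_bL'_b)\le g+2(h-1).
\]
The commutator in $K_a$ is anti-Hermitian, so Eqs.~\eqref{eq:ruleF} and~\eqref{eq:minusone} give
\[
\operatorname{Re}\av{F_bK_a}=\sum_as_a\Tr\big[C_a(E_a-L_a)\big]=-1-(g-1)=-g .
\]
Cauchy--Schwarz for the families $F_b$ and $F_bK_a$ now yields $g^2\le\av{F_b}\av{K_a^\dagger F_bK_a}\le\alpha(g+2h-2)$.

\medskip
\emph{Step 2: small errors force retrieval.} We show that, for every real $\kappa\ge1$,
\begin{equation}\label{eq:step2}
g+\frac{\kappa+2}{\kappa}\,\alpha+\kappa(\kappa+1)\,\beta\ge4\kappa+6 .
\end{equation}
Set
\[
\xi=\frac{\kappa+1}{\sqrt2},\qquad\lambda=\frac{\kappa+2}\kappa,\qquad\mu=2\kappa+3,\qquad
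\psi(\gamma)=(\xi-\gamma)^2+\frac{\gamma^2(\mu-2\xi\gamma)^2}{\lambda}.
\]
We will use the scalar bound
\begin{equation}\label{eq:psi}
\psi(\gamma)\le\kappa(\kappa+1)\qquad(0\le\gamma\le1).
\end{equation}
To verify it, write $\gamma=(1-v)/\sqrt2$, so that $|v|\le1$. Then
\begin{align*}
2(\kappa+2)\big[\kappa(\kappa+1)-\psi(\gamma)\big]
&=(\kappa+2)\big[2\kappa(\kappa+1)-(\kappa+v)^2\big]-\kappa\big[\kappa+2-v-(\kappa+1)v^2\big]^2\\
&=(\kappa+1)\,v^2\,\big[2\kappa(\kappa+2)-2-2\kappa v-\kappa(\kappa+1)v^2\big].
\end{align*}
For $|v|\le1$ the last bracket is at least $\kappa^2+\kappa-2\ge0$, which proves Eq.~\eqref{eq:psi}.

Next we build an admissible family from $E$ and $F$. Define
\[
\gamma_{ab}=(E_aF_bE_a)^{1/2},\qquad R_b=\sum_as_a\gamma_{ab},\qquad\tau_b=\sum_as_a\gamma_{ab}^2,\qquad U_b=2F_b-I .
\]
Here $\gamma_{ab}=E_a\gamma_{ab}E_a$ has spectrum in $[0,1]$, $U_b^2=I$, and $\sum_bt_b\tau_b=I$. Moreover,
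\[
\tau_b-R_b^2=\sum_as_a(\gamma_{ab}-E_aR_b)^\dagger(\gamma_{ab}-E_aR_b)\ge0 .
\]
It follows that the operators
\[
W_{ab}=R_bU_bE_aU_bR_b+(\tau_b-R_b^2)/S
\]
satisfy $0\le W_{ab}\le\tau_b$ and $\sum_as_aW_{ab}=\tau_b$. Therefore $\{\sum_bt_bW_{ab}\}_a$ is admissible, and
\begin{equation}\label{eq:W}
\av{W_{ab}}\le g+\sum_bt_b\Tr(D_b\tau_b)=g+\av{\gamma_{ab}^2}.
\end{equation}

We evaluate the functional on two positive families. Put $\Xi=\sum_bt_b\Tr(D_b\{F_b,R_b\})$. The first family is
\[
(\xi I+R_bU_b)E_a(\xi I+U_bR_b)+\frac{\tau_b-R_b^2}{S}
=\xi^2E_a+\xi\,(E_aU_bR_b+R_bU_bE_a)+W_{ab}.
\]
By Eq.~\eqref{eq:ruleE} and $\{U_b,R_b\}=2\{F_b,R_b\}-2R_b$, the middle term contributes $2\xi\Xi-2\xi\av{\gamma_{ab}}$. Together with Eq.~\eqref{eq:W}, this gives
\begin{equation}\label{eq:G1}
0\le g+2\xi\,\Xi+\av{E_a(\xi I-\gamma_{ab})^2}.
\end{equation}
For the second family, let $\phi_{ab}=\mu E_a-2\xi\gamma_{ab}$. This operator is supported on $E_a$ and commutes with $\gamma_{ab}$, so $\phi_{ab}F_b\phi_{ab}=\gamma_{ab}^2\phi_{ab}^2$. Hence
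\[
\lambda^{-1}(\lambda I+\phi_{ab})F_b(\lambda I+\phi_{ab})
=\lambda F_b+\{F_b,\phi_{ab}\}+\lambda^{-1}\gamma_{ab}^2\phi_{ab}^2 .
\]
Since $\sum_as_a\phi_{ab}=\mu I-2\xi R_b$, Eqs.~\eqref{eq:ruleE} and~\eqref{eq:minusone} give $\av{\{F_b,\phi_{ab}\}}=-2\mu-2\xi\Xi$. Thus
\begin{equation}\label{eq:G2}
0\le\lambda\alpha-2\mu-2\xi\,\Xi+\lambda^{-1}\av{\gamma_{ab}^2\phi_{ab}^2}.
\end{equation}
The term $\Xi$ cancels when Eqs.~\eqref{eq:G1} and~\eqref{eq:G2} are added, leaving
\[
2\mu\le g+\lambda\alpha+\av{E_a\psi(\gamma_{ab})}\le g+\lambda\alpha+\kappa(\kappa+1)\beta .
\]
The last step uses Eq.~\eqref{eq:psi} and the fact that $E_a$ commutes with $\gamma_{ab}$. This is Eq.~\eqref{eq:step2}.

\medskip
\emph{Step 3: conclusion.} Suppose that $\alpha\beta<2$. The hypotheses are symmetric in the two families, so we may assume $\beta\le\alpha$, and then $\beta<\sqrt2$. Choose $\kappa\ge1$ with $\kappa>\alpha$ and $\kappa\beta\le2$: take $\kappa=2/\beta$ if $\beta>0$, and $\kappa=1+\alpha$ if $\beta=0$. Equation~\eqref{eq:step2} gives
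\[
g>4\kappa+6-(\kappa+2)-2(\kappa+1)=\kappa+2 .
\]
Put $u=g-2$ and $w=h-2$, so that $u>\alpha\ge0$. Equation~\eqref{eq:step1} reads
\[
(u+2)^2\le\alpha\,(u+2w+4),\qquad(w+2)^2\le\beta\,(w+2u+4).
\]
The first inequality forces $u+2w+4>0$, and hence $(u+2)^2<u(u+2w+4)$. This simplifies to $uw>2$, so $w>0$. Multiplying the two inequalities gives
\[
\alpha\beta-2\ \ge\ \frac{(u+2)^2(w+2)^2}{(u+2w+4)(w+2u+4)}-2
=\frac{(uw-2)(uw+4u+4w+8)}{(u+2w+4)(w+2u+4)}>0,
\]
a contradiction.
\end{proof}

\section{Sec III: Proof of (Theorem 1) the quantum bound}

We first bring an arbitrary additive family into the form of Proposition~\ref{prop:main}. As in Refs.~\cite{DFK2019,Designolle2025}, a Naimark dilation leads to a bound in the number of outcomes, and a rank-one decomposition leads to a bound in the dimension.

\begin{lemma}[Normal form]\label{lem:normal}
Let $\{A_a\}$ and $\{B_b\}$ be families of $m_1$ and $m_2$ Hermitian operators on $\mathbb C^d$, with $A_a+B_b\ge0$ for all $a,b$. Let $M^\star$ and $N^\star$ be POVMs minimizing $\sum_a\Tr(A_aM_a)$ and $\sum_b\Tr(B_bN_b)$. There are Hermitian $Z,Z'$ such that
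\[
X_a:=A_a-Z\ge0,\qquad Y_b:=B_b-Z'\ge0,\qquad X_aM^\star_a=Y_bN^\star_b=0 .
\]
Put $\Theta=-Z-Z'$, $\alpha_0=\sum_a\Tr(X_a-\Theta)$ and $\beta_0=\sum_b\Tr(Y_b-\Theta)$. Then $\alpha_0,\beta_0\ge0$ and
\begin{equation}\label{eq:outcomes}
\Tr\Theta\le\sqrt{\alpha_0\beta_0/2}.
\end{equation}
If $\Tr(A_a+B_b)$ is independent of $a$ and $b$, then also
\begin{equation}\label{eq:dimension}
\Tr\Theta\le d\sqrt{\frac{\alpha_0\beta_0}{2m_1m_2}} .
\end{equation}
\end{lemma}

\begin{proof}
The semidefinite program $\min_M\sum_a\Tr(A_aM_a)$ has the dual $\max\{\Tr Z:Z\le A_a\ \forall a\}$~\cite{YKL,Bandyopadhyay2014}. Both programs are strictly feasible, so their optimal values are equal and attained. For an optimal $Z$ we have $\sum_a\Tr(X_aM^\star_a)=0$. As $X_a$ and $M_a^\star$ are positive, $X_aM^\star_a=0$. The same argument gives $Z'$, and $A_a+B_b=X_a+Y_b-\Theta$.

For Eq.~\eqref{eq:outcomes}, let $V\varphi=\varphi\otimes|0\rangle$, with an ancilla of dimension $\max\{m_1,m_2\}$. Choose a unitary $U$ with $UV\varphi=\sum_a\sqrt{M_a^\star}\,\varphi\otimes|a\rangle$. Set $E_a=U^\dagger(I\otimes|a\rangle\langle a|)U$, assigning any unused ancilla basis vectors to the first outcome. Then $\{E_a\}$ is a projective measurement with $V^\dagger E_aV=M_a^\star$. Construct $\{F_b\}$ from $N^\star$ with the same $V$. We have $E_aVX_a=0$, because
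\[
(E_aVX_a)^\dagger(E_aVX_a)=X_aM_a^\star X_a=0,
\]
and likewise $F_bVY_b=0$. Proposition~\ref{prop:main}, applied to $VX_aV^\dagger$, $VY_bV^\dagger$ and $V\Theta V^\dagger$ with unit weights, gives $\alpha_0,\beta_0\ge0$ and Eq.~\eqref{eq:outcomes}.

For Eq.~\eqref{eq:dimension}, take spectral decompositions $M_a^\star=\sum_is_{ai}E_{ai}$ and $N_b^\star=\sum_jt_{bj}F_{bj}$ on $\mathbb C^d$, with rank-one projections and positive coefficients. Then $X_aE_{ai}=0$, $Y_bF_{bj}=0$ and $\sum_{a,i}s_{ai}=\sum_{b,j}t_{bj}=d$. Apply Proposition~\ref{prop:main} with the indices $(a,i)$ and $(b,j)$, taking $X_{ai}=X_a$ and $Y_{bj}=Y_b$. By the trace assumption, $\Tr(X_a-\Theta)=\alpha_0/m_1$ and $\Tr(Y_b-\Theta)=\beta_0/m_2$ for all $a,b$. Hence $\alpha=d\alpha_0/m_1$ and $\beta=d\beta_0/m_2$, which gives Eq.~\eqref{eq:dimension}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bound}]
Write $\rho_{ab}=A_a+B_b$. Increasing $\epsilon_1$ or $\epsilon_2$ preserves Eq.~\eqref{eq:tradeoff}, so we may assume that Bob's measurements are optimal for the encoding. Since
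\[
\epsilon_1=\frac1m\sum_a\Tr(A_aM_{a|1})+\frac1{m^2}\sum_b\Tr B_b ,
\]
and similarly for $\epsilon_2$, they are minimizers $M^\star$ and $N^\star$ as in Lemma~\ref{lem:normal}. Using $X_aM_a^\star=0$,
\[
m^2\epsilon_1=\sum_{a,b}\Tr\big[(Y_b-\Theta)M_a^\star\big]=\beta_0,
\]
and likewise $m^2\epsilon_2=\alpha_0$. Averaging $\Tr\rho_{ab}=1$ over $a$ and $b$ gives $1=\Tr\Theta+(\alpha_0+\beta_0)/m$. Thus $\Tr\Theta=1-m(\epsilon_1+\epsilon_2)$. Equations~\eqref{eq:outcomes} and~\eqref{eq:dimension} bound this quantity by $m^2\sqrt{\epsilon_1\epsilon_2/2}$ and $md\sqrt{\epsilon_1\epsilon_2/2}$, respectively. This proves Eq.~\eqref{eq:tradeoff}.

Finally, let $\epsilon=(\epsilon_1+\epsilon_2)/2\ge\sqrt{\epsilon_1\epsilon_2}$. Then $1-2m\epsilon\le m\ell\epsilon/\sqrt2$, so $\epsilon\ge\sqrt2/[m(\ell+2\sqrt2)]$.
\end{proof}

\section{Sec IV: Proof of (Theorem 2) the saturating strategy}

\emph{Flags.} We use a collection of pairs $e=(j,j')$ of distinct symbols, with weights $w_e$, which covers $\ell$ symbols. The pairs containing any covered symbol have total weight $1$, so $\sum_ew_e=\ell/2$. Two choices suffice.
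\begin{itemize}
\item For even $\ell\le m$, take $(0,1),(2,3),\dots,(\ell-2,\ell-1)$, each of weight $1$.
\item For odd $\ell=m$, take $(0,1),(1,2),(2,0)$ with weight $1/2$, and $(3,4),\dots,(m-2,m-1)$ with weight $1$.
\end{itemize}
Each pair labels a two-dimensional block, so the total dimensions are $\ell$ and $m+3$, respectively. A strategy can always be embedded in a larger dimension.

Let $f_e(a)=\delta_{a,j}-\delta_{a,j'}$. Put $\chi_e(a)=f_e(a)^2$ if $a$ is covered, and $\chi_e(a)=2/\ell$ otherwise. For every symbol $a$ we then have $\chi_e(a)\ge f_e(a)^2$ and $\sum_ew_e\chi_e(a)=1$.

\emph{States.} Fix $p,q>0$ with $pq=1/2$, let $\mathcal N=\ell+2p+2q$, and define
\begin{equation}\label{eq:general}
\rho_{ab}=\frac1{\mathcal N}\bigoplus_ew_e\Big\{\big[1+p\chi_e(a)+q\chi_e(b)\big]I-(1+p)f_e(a)\sigma_z-(1+q)f_e(b)\sigma_x\Big\}.
\end{equation}
This family is additive, and each member has trace $2(\ell/2+p+q)/\mathcal N=1$. Positivity follows from
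\begin{equation}\label{eq:pos}
(1+pf^2+qf'^2)^2\ge(1+p)^2f^2+(1+q)^2f'^2\qquad\text{for }f,f'\in\{0,\pm1\}.
\end{equation}
This is immediate if $f$ or $f'$ vanishes. Otherwise the two sides differ by $2pq-1=0$.

\emph{Measurements and errors.} Bob uses
\[
M_{k|1}=\bigoplus_e\tfrac12\big[f_e(k)^2I+f_e(k)\sigma_z\big],\qquad
M_{k|2}=\bigoplus_e\tfrac12\big[f_e(k)^2I+f_e(k)\sigma_x\big].
\]
A block with $a\in e$ contributes $w_e[1+p+q\chi_e(b)-(1+p)]/\mathcal N=qw_e\chi_e(b)/\mathcal N$ to $\Tr(\rho_{ab}M_{a|1})$, and the other blocks contribute zero. Each pair contains two symbols, so the sum over $a$ equals $2q/\mathcal N$ for every $b$. The second digit is analogous, and therefore
\[
\epsilon_1=\frac{2q}{m\mathcal N},\qquad\epsilon_2=\frac{2p}{m\mathcal N}.
\]
Both sides of Eq.~\eqref{eq:tradeoff} equal $\ell/\mathcal N$, and the ratio $\epsilon_1/\epsilon_2=q/p$ takes every positive value. The choice $p=q=1/\sqrt2$ attains Eq.~\eqref{eq:bound}. \qed

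\section{Sec V: Proof of (Theorem 3) the scaling law}

\emph{Proof of Eq.~\eqref{eq:link}.} Subtracting averages in Eq.~\eqref{eq:add}, write $\rho_x=\bar\rho+\sum_yA^{(y)}_{x_y}$ with $\sum_kA_k^{(y)}=0$. Normalization gives $\Tr\bar\rho=1$ and $\Tr A_k^{(y)}=0$. Moreover, $m\epsilon_y=1+\sum_k\Tr(A_k^{(y)}M_{k|y})$. If $\{G_x\}$ is a joint measurement for the noisy POVMs, then
\[
0\le\sum_x\Tr(\rho_xG_x)=1+\eta\sum_{y,k}\Tr(A_k^{(y)}M_{k|y})=1+\eta\sum_y(m\epsilon_y-1).
\]
This rearranges to Eq.~\eqref{eq:link}.

\emph{Upper bound.} Reference~\cite[Sec.~IV]{Designolle2025} proves that any $n$ POVMs with $m$ outcomes become jointly measurable under uniform noise, $\pi_{k|y}=1/m$, at
\[
\eta=\frac{m-2+\sqrt{m^2+4(n-1)(m-1)}}{2n(m-1)}.
\]
The number $n\eta$ is the positive root of $(m-1)z^2-(m-2)z-n=0$, which is $z_{1/(m-1)}$. Equation~\eqref{eq:link} then gives the upper bound in Eq.~\eqref{eq:n}.

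\emph{Lower bound.} We combine flags with the anticommuting observables used for binary codes~\cite{Chailloux2016}. Let $\Gamma_1,\dots,\Gamma_n$ be anticommuting Hermitian unitaries on $\mathbb C^{\nu}$, with $\nu=2^{\lfloor n/2\rfloor}$. For $j\in\mathbb Z_m$ put $f_j(k)=\delta_{k,j}-\delta_{k,j+1}$. With $\theta=2/m$ and $z=z_\theta$, define
\[
\rho_x=\frac1{\nu(mz^2+2n)}\bigoplus_{j\in\mathbb Z_m}\Big(zI-\sum_yf_j(x_y)\Gamma_y\Big)^2,\qquad
M_{k|y}=\bigoplus_{j\in\mathbb Z_m}\tfrac12\big[f_j(k)^2I+f_j(k)\Gamma_y\big].
\]
Each block is positive. By anticommutation it equals
\[
\Big[z^2+\sum_yf_j(x_y)^2\Big]I-2z\sum_yf_j(x_y)\Gamma_y ,
\]
so the family is additive. It is normalized because $\sum_jf_j(k)^2=2$.

Fix $y$ and $x_y$. Exactly two flags have $f_j(x_y)\ne0$. For each of them, the trace of the block against $M_{x_y|y}$ is $\frac\nu2[(z-1)^2+\sum_{y'\ne y}f_j(x_{y'})^2]$. Each $f_j(x_{y'})^2$ has mean $\theta$. Hence
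\[
m\epsilon_y=\frac{(z-1)^2+\theta(n-1)}{z^2+\theta n}=1-\frac{2z-1+\theta}{z^2+\theta n}=1-\frac1z,
\]
where the last step uses $\theta n=z^2-z+\theta z$. This is the lower bound in Eq.~\eqref{eq:n}.

\emph{Comparison.} Let $z=z_{1/(m-1)}$ and $z'=z_{2/m}$. The function $t(t-1)/(n-t)$ increases on $(1,n)$, and $1/(m-1)\le2/m$, so $z\le z'$. Therefore
\[
\Big(\frac{z'}z\Big)^2\le\frac{z'(z'-1)}{z(z-1)}=\frac{2(m-1)}m\cdot\frac{n-z'}{n-z}\le2 ,
\]
which completes the proof. \qed

\section{Sec VI: Proof of (Corollary 1) the incompatibility thresholds}

The pairs of marginals $(\sum_bG_{ab},\sum_aG_{ab})$ of positive families $\{G_{ab}\}$ form a convex cone. It is closed, because the marginals determine $\sum_{a,b}\Tr G_{ab}$. Its dual cone consists of the Hermitian families with $A_a+B_b\ge0$ for all $a,b$. Two POVMs $\tilde M,\tilde N$ are therefore jointly measurable if and only if
\begin{equation}
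\mathcal W:=\sum_a\Tr(A_a\tilde M_a)+\sum_b\Tr(B_b\tilde N_b)\ge0
\end{equation}
for every such family. Below, $\tilde M$ and $\tilde N$ denote the noisy POVMs.

\emph{Part (a), sufficiency.} If $\eta_1+\eta_2\le1$, a joint measurement is
\[
G_{ab}=\frac{\eta_1M_a}{m_2}+\frac{\eta_2N_b}{m_1}+\frac{1-\eta_1-\eta_2}{m_1m_2}\,I .
\]
Otherwise, put a given family $(A,B)$ in the form of Lemma~\ref{lem:normal}. Since $\Tr(X_aM_a)\ge0$ and $\Tr(Y_bN_b)\ge0$,
\begin{equation}\label{eq:wit}
\mathcal W=\sum_a\Tr(X_a\tilde M_a)+\sum_b\Tr(Y_b\tilde N_b)-\Tr\Theta
\ge\frac{(1-\eta_1)\alpha_0}{m_1}+\frac{(1-\eta_2)\beta_0}{m_2}-(\eta_1+\eta_2-1)\Tr\Theta .
\end{equation}
By the arithmetic--geometric mean inequality and Eq.~\eqref{eq:outcomes}, the right-hand side is at least
\[
\sqrt{\frac{\alpha_0\beta_0}2}\left[\sqrt{\frac{8(1-\eta_1)(1-\eta_2)}{m_1m_2}}-(\eta_1+\eta_2-1)\right].
\]
This is nonnegative under Eq.~\eqref{eq:region}.

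\emph{Part (a), necessity.} As in Ref.~\cite{Bluhm2025} for $m_1=2$, let $M$ and $N$ be the qubit measurements of $\sigma_z$ and $\sigma_x$, padded with zero effects. Fix $p,q>0$ with $pq=1/2$, and take $\Theta=I/2$. Set $X_a=(1+p)(I-M_a)$ if $M_a\ne0$, and $X_a=\Theta$ otherwise. Define $Y_b$ from $q$ and $N_b$ in the same way. By Eq.~\eqref{eq:pos}, the operators $A_a=X_a$ and $B_b=Y_b-\Theta$ satisfy $A_a+B_b\ge0$. Since $X_aM_a=Y_bN_b=0$,
\[
\mathcal W=\frac{2p(1-\eta_1)}{m_1}+\frac{2q(1-\eta_2)}{m_2}-(\eta_1+\eta_2-1).
\]
The infimum over $p$ of the first two terms is the right-hand side of Eq.~\eqref{eq:region}. If that inequality fails, some $p$ therefore gives $\mathcal W<0$.

\emph{Part (b).} We may assume that all effects have rank one, since a joint measurement and the noise distributions can be coarse-grained afterwards. Write $\eta=\eta_d$. As $\pi$ and $\pi'$ vary, the noisy pairs form a compact convex set. Suppose that this set misses the cone above. By strict separation, a single family with $A_a+B_b\ge0$ has $\mathcal W<0$ for all $\pi,\pi'$. That is,
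\begin{equation}\label{eq:sep}
\eta\Big[\sum_a\Tr(A_aM_a)+\sum_b\Tr(B_bN_b)\Big]+(1-\eta)\Big[\max_a\Tr A_a+\max_b\Tr B_b\Big]<0 .
\end{equation}
Because $d\ge2$, each $M_a$ has a nontrivial kernel. Add to each $A_a$ a positive operator supported on that kernel, so that its trace becomes $\max_{a'}\Tr A_{a'}$, and do the same for $B_b$. This preserves both $A_a+B_b\ge0$ and Eq.~\eqref{eq:sep}.

Now apply Lemma~\ref{lem:normal}. The first bracket in Eq.~\eqref{eq:sep} is at least $-\Tr\Theta$. The second bracket equals
\[
\Tr\Theta+\frac{\alpha_0}{m_1}+\frac{\beta_0}{m_2}\ge\Tr\Theta+2\sqrt{\frac{\alpha_0\beta_0}{m_1m_2}}\ge\Big(1+\frac{2\sqrt2}d\Big)\Tr\Theta ,
\]
by Eq.~\eqref{eq:dimension}. Since $(1-\eta_d)(1+2\sqrt2/d)=\eta_d$, the left-hand side of Eq.~\eqref{eq:sep} is nonnegative, a contradiction.

For even $d$, consider the optimal strategy of Sec.~IV with $m=d$. Its success probability is $\frac{d-1}d+\frac1{2d\eta_d}$. By Eq.~\eqref{eq:link}, its two measurements are not jointly measurable at any $\eta>\eta_d$, whatever the distributions $\pi,\pi'$. \qed

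\end{document}
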